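\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal backward estimates, initial trace and removable singularities for a parabolic system with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonnegative solutions of
\[
u_t-\Delta u+v^p=0,\qquad v_t-\Delta v+u^q=0
\]
in $\Omega\times(0,T)$, where $\Omega\subset\R^N$ and $p,q>0$. For $pq>1$, Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur proved the local bounds $u\le Ct^{-a}$, $v\le Ct^{-b}$, with $a=(p+1)/(pq-1)$ and $b=(q+1)/(pq-1)$. When $p,q\ge1$ we find the exact form of this estimate: in $\R^N$, the pair $(u,v)(x,t)$ can take only the values reached at time $t$ by solutions independent of $x$. This gives the best constants in any domain. The statement is false when $p^{-2}+q^{-2}>2$. We also prove backward estimates for $pq\le1$, and show that each component has an initial trace for all $p,q>0$. Finally, for $pq>1$, point singularities at time $0$ are removable as soon as $\min(a,b)\le N/2$.

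\medskip
\noindent\textbf{A.M.S. Classification:} 35K57, 35K58, 35B45.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain of $\R^N$, $N\ge1$, and let $0<T\le\infty$. This paper deals with the behaviour as $t\to0$ of the solutions of
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_t-\Delta u+v^p=0,\\
v_t-\Delta v+u^q=0,
\end{array}\right.
\qquad\text{in }\Omega\times(0,T).
\end{equation}
A solution is a pair of nonnegative $C^{2,1}$ functions. By symmetry \emph{we assume throughout that $0<p\le q$}. We put $d(x)=\dist(x,\partial\Omega)$, with $d=\infty$ if $\Omega=\R^N$.

The model is the equation $U_t-\Delta U+U^Q=0$ with $Q>1$. The comparison principle gives
\begin{equation}\label{scalar}
U(x,t)\le((Q-1)t)^{-1/(Q-1)}+Cd(x)^{-2/(Q-1)},
\end{equation}
where the first term is exact. Marcus and V\'eron \cite{MV} showed that $U$ has an initial trace. Brezis and Friedman \cite{BF} showed that point singularities at time $0$ are removable if and only if $Q\ge1+2/N$.

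System \eqref{sys} has no such comparison principle. For $pq>1$, let
\[
a=\frac{p+1}{pq-1}\ \le\ b=\frac{q+1}{pq-1},\qquad\text{so that}\quad bp=a+1,\quad aq=b+1 .
\]
There is an explicit solution
\[
u^*(t)=(ab^p)^{1/(pq-1)}t^{-a},\qquad v^*(t)=(ba^q)^{1/(pq-1)}t^{-b}.
\]
Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur \cite[Theorem 1.1]{BGY} proved, by integral estimates, that $u\le Ct^{-a}$ and $v\le Ct^{-b}$ on any $\omega\Subset\Omega$, with an unspecified $C=C(N,p,q,T,\omega)$. They obtained an initial trace for $p,q>1$ and for $p,q\le1$, and removability for $p,q\ge1+2/N$. They left open an analogue of \eqref{scalar}, the trace for the other exponents, and removability for $\max(a,b)\le N/2$. We know of no later progress on these questions. For the stationary system see \cite{BG,BGY2}, and for initial traces of the system with source terms see \cite{FI}.

Our main result identifies the exact term that replaces the first one in \eqref{scalar}. For $pq>1$ and $\xi,\eta\ge0$, let $\tau(\xi,\eta)$ be the blow-up time of the solution of $X'=Y^p$, $Y'=X^q$ starting from $(\xi,\eta)$, with $\tau(0,0)=\infty$. Since $X^{q+1}/(q+1)-Y^{p+1}/(p+1)$ is constant,
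\[
\tau(\xi,\eta)=\int_\xi^\infty\Big(\eta^{p+1}+\frac{p+1}{q+1}\,(s^{q+1}-\xi^{q+1})\Big)^{-p/(p+1)}ds .
\]
By this formula and the symmetric one, $\tau$ is strictly decreasing in each variable. Also $\tau(\lambda^a\xi,\lambda^b\eta)=\tau(\xi,\eta)/\lambda$ and $\tau(u^*(t),v^*(t))=t$. The values at time $t$ of the solutions independent of $x$ are those with $\tau\ge t$. Set $K_1=\tau(1,0)^a$ and $K_2=\tau(0,1)^b$. In terms of Euler's function $\mathrm B$,
\[
K_1=\left(\frac{\mathrm B\big(\frac1{p+1},\frac{pq-1}{(p+1)(q+1)}\big)}{(p+1)^{\frac p{p+1}}(q+1)^{\frac1{p+1}}}\right)^{a},\qquad
K_2=\left(\frac{\mathrm B\big(\frac1{q+1},\frac{pq-1}{(p+1)(q+1)}\big)}{(q+1)^{\frac q{q+1}}(p+1)^{\frac1{q+1}}}\right)^{b}.
\]
Finally let $E(x,t)=\exp(-d(x)^2/(32Nt))$, so that $E=0$ if $\Omega=\R^N$.

\begin{theorem}\label{main}
Assume that $pq>1$, and let $(u,v)$ be a solution of \eqref{sys}. Below, $C=C(N,p,q)$.

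(i) If $p\ge1$, then at every point where $t\le d(x)^2$,
\begin{equation}\label{tau}
\tau(u,v)\ge t\,e^{-CE},\qquad q\,\frac{u}{u^*}+p\,\frac{v}{v^*}\le p+q+CE .
\end{equation}
In all of $\Omega\times(0,T)$,
\begin{equation}\label{best}
u(x,t)\le K_1t^{-a}+Cd(x)^{-2a},\qquad v(x,t)\le K_2t^{-b}+Cd(x)^{-2b}.
\end{equation}
In no domain can $K_1$ or $K_2$ be lowered, with $C$ independent of $T$. If $\Omega=\R^N$ and $\tau(u,v)=t_0$ at one point $(x_0,t_0)$, then $u,v$ are independent of $x$ for $t\le t_0$.

(ii) If $p<1$, then \eqref{best} holds with $K_1,K_2$ replaced by
\[
L_1=\big(a^p(b+aq-a)\big)^{1/(pq-1)},\qquad L_2=L_1^q/a .
\]

(iii) If $p^{-2}+q^{-2}>2$, there is a positive solution in $\R^N\times(0,2)$ such that $u>u^*$ and $v>v^*$ at one and the same point. Both inequalities \eqref{tau} fail there.
\end{theorem}

For each $p<1$, part (iii) applies to all $q>1/p$ close to $1/p$. Thus $p\ge1$ is exactly the condition under which \eqref{tau} holds for all admissible $q$. We do not claim that $L_1,L_2$ are optimal. The estimate proposed in \cite[Section 3]{BGY} is written with $t+d^2$. As $(u^*,v^*)$ shows, this has to be read as $\min(t,d^2)$, and \eqref{best} is its sharp form.

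For the remaining exponents the rates are of a different nature. We put
\[
\gamma=\frac{N(q-1)}2,\qquad \bar q=1+\frac8{3N},\qquad
h(t)=\begin{cases}1&\text{if }q<1+2/N,\\ \log(1/t)&\text{if }q=1+2/N,\\ t^{1-\gamma}&\text{if }q>1+2/N.\end{cases}
\]

\begin{theorem}\label{sub}
Assume that $pq\le1$. For any solution of \eqref{sys} and any $\omega\Subset\Omega$, as $t\to0$,
\[
\int_\omega u(\cdot,t)=O(1),\quad \sup_\omega u(\cdot,t)=O(t^{-N/2}),\quad
\int_\omega v(\cdot,t)=O(h(t)),\quad \sup_\omega v(\cdot,t)=O(t^{-N/2}h(t)),
\]
with constants depending on the solution. If $q\le\bar q$, the four rates are attained.
\end{theorem}

These estimates lead to a trace, without restriction on the exponents.

\begin{theorem}\label{trace}
Let $p,q>0$, let $(u,v)$ be a solution of \eqref{sys}, and let $z$ be either $u$ or $v$. There are an open set $\mathcal R_z\subset\Omega$ and a nonnegative Radon measure $\mu_z$ on $\mathcal R_z$ such that, with $\mathcal S_z=\Omega\setminus\mathcal R_z$:

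$\bullet$ $\lim_{t\to0}\int z(\cdot,t)\zeta=\int\zeta\,d\mu_z$ for every $\zeta\in C_c(\mathcal R_z)$;

$\bullet$ $\lim_{t\to0}\int_{\mathcal U}z(\cdot,t)=\infty$ for every open $\mathcal U\subset\Omega$ which meets $\mathcal S_z$.

\noindent Moreover, $\mathcal S_u=\mathcal S_v=\emptyset$ for all $\Omega$, $T$ and all solutions if and only if $pq\le1$ and $q<1+2/N$.
\end{theorem}

This settles the two problems of \cite[Section 4]{BGY}, the second one in the negative. It also gives the separate limits left open in \cite[Remark 4.5]{BGY}. Our last theorem answers the question of \cite[Section 5]{BGY} under a weaker condition, and with a hypothesis on one component only.

\begin{theorem}\label{rem}
Assume that $pq>1$, $\min(a,b)\le N/2$ and $0\in\Omega$. If a solution of \eqref{sys} satisfies
\begin{equation}\label{zero}
\lim_{t\to0}\int_\Omega u(\cdot,t)\zeta=0\qquad\forall\zeta\in C_c^\infty(\Omega\setminus\{0\}),
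\end{equation}
then $u,v\in C^{2,1}(\Omega\times[0,T))$ and $u(\cdot,0)=v(\cdot,0)=0$. When $1<p\le q\le\bar q$, the condition $\min(a,b)\le N/2$ is necessary.
\end{theorem}

Section 2 contains the examples which show sharpness. The upper estimates of Section 3 do not depend on it. We write $H=\partial_t-\Delta$ and $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. By the interior $L^r$ and Schauder estimates, locally bounded nonnegative distribution solutions of \eqref{sys} are classical.

\section{Existence of singular solutions}

For $q\ge1+2/N$ the function $G^q$ is not integrable near $t=0$. We can still solve $HV=-G^q$ with $V>0$, if we let $V$ have infinite initial mass. For $0<t<1/2$, set
\[
s_0=\frac{t^2}{t+|x|^2},\qquad \Theta(x,t)=\int_{s_0}^1s^{-\gamma}ds .
\]

\begin{lemma}\label{lin}
Let $1<q\le\bar q$. For measurable $f$ on $\R^N\times(0,1)$ with $|f|\le MG^q$, put $m(s)=\int f(\cdot,s)$ and
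\[
Sf(\cdot,t)=G(\cdot,t)\int_t^1m(s)\,ds-\int_0^t\big[e^{(t-s)\Delta}f(\cdot,s)-m(s)G(\cdot,t)\big]ds .
\]
Then $H(Sf)=-f$ and $|Sf|\le CM\Theta G$ for $t<1/2$. Moreover there are $c,\theta_0>0$ such that $V_*:=S(G^q)\ge c\,\Theta G$ for $t<\theta_0$.
\end{lemma}

\begin{proof}
We may take $M=1$. Note that $0<\gamma\le4/3$. With $\nu=1-1/q$ and a constant $c_q>0$,
\[
G(x,s)^q=c_qs^{-\gamma}G(x,s/q),\qquad e^{(t-s)\Delta}G(\cdot,s)^q=c_qs^{-\gamma}G(\cdot,t-\nu s),
\]
and for $s\le t$,
\begin{equation}\label{ratio}
G(x,t-\nu s)\le(1-\nu s/t)^{-N/2}e^{-\nu s|x|^2/4t^2}\,G(x,t).
\end{equation}
So the bracket in the definition of $Sf$ is at most $Cs^{-\gamma}G(x,t)$ in modulus.

If $s\le s_0/2$, put $\ep^2=s/s_0=s/t+s|x|^2/t^2$ and $y=\sqrt s\,Y$. Then $G(x-y,t-s)=e^{P}G(x,t)$, where
\[
P=-\frac N2\log\Big(1-\frac st\Big)-\frac{s|x|^2}{4t(t-s)}+\frac{2x\cdot y-|y|^2}{4(t-s)} .
\]
We have $|P|\le C\ep(1+|Y|^2)$ and $P\le C+|Y|$, hence $|e^P-1|\le C\ep(1+|Y|^2)e^{|Y|}$. Since $|f(y,s)|\,dy\le Cs^{-\gamma}e^{-|Y|^2/4}dY$, the bracket is at most $C\ep s^{-\gamma}G(x,t)$. As $\gamma<3/2$, we obtain
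\[
|Sf|\le C(\Theta+s_0^{1-\gamma})G\le C\Theta G .
\]
Also $Sf$ is the locally bounded limit, as $\delta\to0$, of $G\int_\delta^1m-\int_\delta^te^{(t-s)\Delta}f(\cdot,s)ds$. Thus $H(Sf)=-f$.

For the lower bound we use \eqref{ratio} and the inequality $1-AB\ge(1-A)+(1-B)$, valid for $A\ge1\ge B$. This gives
\[
\frac{V_*}{c_qG}\ge\int_t^1s^{-\gamma}ds-It^{1-\gamma}+\int_0^ts^{-\gamma}\big(1-e^{-\nu s|x|^2/4t^2}\big)ds,
\]
where $I=\int_0^1s^{-\gamma}\big((1-\nu s)^{-N/2}-1\big)ds$. By convexity $(1-\nu s)^{-1}\le1+(q-1)s$ on $[0,1]$. Therefore
\[
I\le\int_0^1s^{-4/3}(e^{4s/3}-1)ds\le2+\tfrac35\big(e^{4/3}-\tfrac73\big)<3 .
\]
Now $t^{1-\gamma}/\int_t^1s^{-\gamma}ds\to(\gamma-1)_+\le1/3$ as $t\to0$. So for small $t$ the first two terms together exceed $c\int_t^1s^{-\gamma}ds$. If $|x|^2\le t$, then $s_0\ge t/2$ and this suffices. Otherwise $s|x|^2/t^2\ge1/2$ for $s\ge s_0$, and the last term exceeds $c\int_{s_0}^ts^{-\gamma}ds$.
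\end{proof}

We shall use that, for small $t$ and any $\beta>(\gamma-1)_+$,
\begin{equation}\label{theta}
c\,h(t)\le\Theta\le C_\beta\,t^{-\beta}(1+|x|^2/t)^\beta .
\end{equation}

\begin{proposition}\label{dirac}
Let $1<p\le q\le\bar q$ and $a>N/2$. For small $\theta$ there is a positive solution in $\R^N\times(0,\theta)$ such that $G/2\le u\le G$ and $v\le C\Theta G$. In particular $u,v\to0$ as $t\to0$, locally uniformly in $\R^N\setminus\{0\}$.
\end{proposition}

\begin{proof}
Since $p>1$, \eqref{theta} gives $(\Theta G)^p\le Ct^{-\kappa}G$ with $\kappa=p\beta+N(p-1)/2$. For $\beta$ close to $(\gamma-1)_+$ we have $\kappa<1$. Indeed, if $\gamma\ge1$ this is the condition $a>N/2$, and if $\gamma<1$ it follows from $p\le q$.

Let $\theta\le\theta_0$. Let $\mathcal X$ be the set of continuous $u$ on $\R^N\times(0,\theta)$ with $(1-\ep)G\le u\le G$, with the distance $\|u_1-u_2\|=\sup|u_1-u_2|/G$. Put
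\[
v[u]=V_*+S\big((u^q-G^q)\mathbf 1_{\{t<\theta\}}\big).
\]
By Lemma \ref{lin} we can fix $\ep\le1/2$, independent of $\theta$, such that $V_*/2\le v[u]\le2V_*$ on $\mathcal X$. Then
\[
v[u]^p\le Ct^{-\kappa}G,\qquad |v[u_1]^p-v[u_2]^p|\le C\|u_1-u_2\|t^{-\kappa}G .
\]
Moreover $\int_0^te^{(t-s)\Delta}(s^{-\kappa}G(\cdot,s))ds=t^{1-\kappa}G/(1-\kappa)$. Hence $u\mapsto G-\int_0^te^{(t-s)\Delta}v[u]^p(s)ds$ is a contraction of $\mathcal X$ for small $\theta$. Its fixed point gives the solution $(u,v[u])$.
\end{proof}

\begin{proposition}\label{exsub}
Let $pq\le1$, and let $\theta$ be small.

(i) If $q\le\bar q$, there is a positive solution in $B(0,1)\times(0,\theta)$ with $u\ge G$ and $v\ge c\,h(t)G$.

(ii) If $q\ge1+2/N$, there is a positive solution in $B(0,1)\times(0,\theta)$ with $v\ge c\log(1/t)G$.
\end{proposition}

\begin{proof}
We work in $B(0,1)\times(0,\theta)$, where $\varrho:=t+|x|^2\le2$. For $0<\sigma<N/2$, the function $W_\sigma=e^{t\Delta}|x|^{-2\sigma}$ is comparable to $\varrho^{-\sigma}$ in $\R^N\times(0,\infty)$. Put $\mathbb Gf=\int_0^te^{(t-s)\Delta}(f(\cdot,s)\mathbf 1_{B(0,1)})ds$. If $\kappa<\sigma+1$, then $\varrho^{-\kappa}\le Ct^{\ep-1}W_\sigma$ for some $\ep>0$, and so
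\begin{equation}\label{duh}
\mathbb G[\varrho^{-\kappa}]\le Ct^\ep W_\sigma .
\end{equation}

Suppose that we have $U_0,V_0\ge0$ with $HU_0=0$ and $HV_0=-F$, where $0\le F\le U_0^q$, and numbers $\sigma\in(0,N/2)$, $\kappa<\sigma+1$, $\kappa'<N/2+1$ such that
\begin{equation}\label{hyp}
(V_0+\varrho^{-N/2})^p\le C\varrho^{-\kappa},\qquad (U_0+W_\sigma)^q-F\le C\varrho^{-\kappa'} .
\end{equation}
Choose $\sigma'\in(0,N/2)$ with $\kappa'<\sigma'+1$, and consider the equations
\[
u=U_0+W_\sigma-\mathbb G[v^p],\qquad v=V_0+W_{\sigma'}-\mathbb G[u^q-F].
\]
By \eqref{duh}, for small $\theta$ their right-hand sides map the order intervals $[V_0+\frac12W_{\sigma'},V_0+W_{\sigma'}]$ and $[U_0+\frac12W_\sigma,U_0+W_\sigma]$ into each other. Both maps reverse the order, so their composition preserves it. Monotone iteration gives a solution of \eqref{sys} with $u>U_0$ and $v>V_0$. It remains to choose the data.

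If $q\le1$, take $U_0=V_0=G$, $F=0$, $\sigma=N/2-2/5$ and $\kappa=\kappa'=N/2$.

If $1<q\le\bar q$, take $U_0=G$, $V_0=V_*$, $F=G^q$ and the same $\sigma$. We have $p<1$, and $V_*\le C\varrho^{-(N+1)/2}$ by \eqref{theta}. Thus \eqref{hyp} holds with $\kappa=(N+1)/2$ and $\kappa'=\gamma+\sigma\le N/2+14/15$. This proves (i), and also (ii) for $q=1+2/N$.

If $q>1+2/N$, take $U_0=W_\alpha$ with $\alpha=(N+2)/2q<N/2$, and $F=U_0^q$. Write $r=|x|/\sqrt t$, $F=t^{-N/2-1}F_1(r)$ and $G=t^{-N/2}G_1(r)$. Since $F_1$ is comparable to $(1+r)^{-N-2}$, we have $F_1\ge cG_1$ for some $c>0$. Put
\[
g(r)=e^{-r^2/4}\int_0^re^{s^2/4}s^{1-N}\int_0^s(F_1-cG_1)(y)\,y^{N-1}dy\,ds .
\]
Then $0\le g\le C(1+r)^{-N}$ and $r^{1-N}(r^{N-1}(g'+rg/2))'=F_1-cG_1$. So $V_0=c\log(1/t)G+t^{-N/2}g(r)$ satisfies $HV_0=-F$ and $V_0\le C\varrho^{-(N+1)/2}$. As $p\le1/q$, \eqref{hyp} holds with $\sigma=\kappa=(N+1)/2q$ and $\kappa'=(q-1)\alpha+\sigma<N/2+1$.
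\end{proof}

\section{Local a priori estimates}

Let $Q_\rho(x,t)=B(x,\rho)\times(t-\rho^2,t]$. In the next three inequalities, the closures of the cylinders are assumed to lie in $\Omega\times(0,T)$. If $z\ge0$ and $f=-Hz\ge0$, the mean value inequality (see \cite[Lemma 3.2]{BGY}) states that, for every $r>0$,
\begin{equation}\label{mean}
z(x,t)^r\le C(N,r)\,\rho^{-N-2}\iint_{Q_\rho(x,t)}z^r .
\end{equation}
Testing the first equation with a cut-off function gives $\iint_{Q_{\rho/2}}v^p\le C\rho^{-2}\iint_{Q_\rho}u$. Together with \eqref{mean} and the symmetric argument, this yields
\begin{equation}\label{cross}
v(x,t)^p\le C\rho^{-N-4}\iint_{Q_\rho(x,t)}u,\qquad u(x,t)^q\le C\rho^{-N-4}\iint_{Q_\rho(x,t)}v .
\end{equation}
The function $\zeta(y)=(1-|y-x|^2/4\rho^2)_+^3$ satisfies $\Delta\zeta\ge-C\rho^{-2}\zeta$. Hence $\frac d{dt}\int z\zeta\ge-C\rho^{-2}\int z\zeta-\int f\zeta$, and for $0<t'-t\le\rho^2$,
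\begin{equation}\label{back}
\int_{B(x,\rho)}z(\cdot,t)\le C\int_{B(x,2\rho)}z(\cdot,t')+C\int_t^{t'}\!\!\int_{B(x,2\rho)}f .
\end{equation}

The next lemma says that, under a polynomial bound, the lateral boundary has an exponentially small effect. One-dimensional self-similar barriers are used for the scalar equation in \cite{AV}. Here the barrier is linear.

\begin{lemma}\label{bar}
Let $D$ be an open cube and $k,M>0$. Let $z\in C^{2,1}(D\times(0,\theta])$ satisfy $z\le Mt^{-k}$, and $Hz\le0$ wherever $z>0$. Then, for $x\in D$ and $0<s<t\le\theta$,
\begin{equation}\label{barrier}
z(x,t)\le\int_DG(x-y,t-s)z_+(y,s)\,dy+2Ne^{2k}Mt^{-k}e^{-\dist(x,\partial D)^2/8t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_{2N}$ be the distances to the faces of $D$, and $g_i=t^{-k}e^{-d_i^2/8t}$. Then
\[
Hg_i=\Big(\frac{d_i^2}{16t^2}-\frac{k-1/4}t\Big)g_i\ge0\qquad\text{where }d_i^2\ge16kt .
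\]
Where $d_i^2\le16kt$, we have $e^{2k}Mg_i\ge z$. Apply the maximum principle in $\{s<t\le\theta,\ \min_id_i^2>16kt\}$, comparing $z$ with the integral in \eqref{barrier} plus $e^{2k}M\sum_ig_i$.
\end{proof}

We start from a rough bound. It is a rescaled form of \cite[Theorem 1.1]{BGY}, and we include a short proof.

\begin{lemma}\label{rough}
If $pq>1$, then $u\le C\min(t,d^2)^{-a}$ and $v\le C\min(t,d^2)^{-b}$, with $C=C(N,p,q)$.
\end{lemma}

\begin{proof}
Let $R^2<\min(t_0,d(x_0)^2)$. On $Q_R(x_0,t_0)$ put $\delta=\min(R-|x-x_0|,(t-t_0+R^2)^{1/2})$. The numbers $M_1=\sup\delta^{2a}u$ and $M_2=\sup\delta^{2b}v$ are finite. Using \eqref{cross} with $\rho=\delta(x,t)/2$, we get $M_2^p\le CM_1$ and $M_1^q\le CM_2$. Thus $M_1,M_2\le C$, and we evaluate at $(x_0,t_0)$.
\end{proof}

To sharpen it, we test the difference between $(u,v)$ and a solution independent of $x$ against a solution of the adjoint linearized system. This is a local and time-dependent version of the idea of convex invariant regions, due to Weinberger \cite{W} and to Chueh, Conley and Smoller \cite{CCS}.

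\begin{lemma}\label{adj}
Let $p\ge1$ and $pq>1$. Let $(U,V)$ solve $U'=-V^p$, $V'=-U^q$ on $(0,t_0]$, with $U,V\ge0$ and $\tau(U(t),V(t))=t$. There are positive functions $\phi,\psi$ on $(0,t_0]$ such that
\begin{equation}\label{adjoint}
\phi'=qU^{q-1}\psi,\qquad\psi'=pV^{p-1}\phi,\qquad aU\phi+bV\psi=t,
\end{equation}
and $\phi\le Ct^{a+1}$, $\psi\le Ct^{b+1}$, with $C=C(p,q)$.
\end{lemma}

\begin{proof}
The quantity $V^p\phi+U^q\psi$ is constant along solutions of the linear system in \eqref{adjoint}. Solve this system from time $\ep$, with positive data normalized by $V^p\phi+U^q\psi=1$. The solutions remain positive, hence are bounded at $t_0/2$. Along a sequence $\ep\to0$ they converge to a nonnegative solution on $(0,t_0]$ with the same normalization. If $\phi$ or $\psi$ vanished at some $t_1$, it would vanish on $(0,t_1)$ by monotonicity. The other one would then vanish there too, which is impossible.

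Next, $(aU\phi+bV\psi)'=(bp-a)V^p\phi+(aq-b)U^q\psi=1$. As $t\to0$, the functions $U^{q+1}$ and $V^{p+1}$ are comparable and tend to infinity. Since $pq>1$, it follows that $aU\phi+bV\psi\le aUV^{-p}+bVU^{-q}\to0$. This proves \eqref{adjoint}, and shows that, for $t<t_0$,
\[
\phi\le\min\Big(V^{-p},\frac t{aU}\Big),\qquad\psi\le\min\Big(U^{-q},\frac t{bV}\Big).
\]
At each time $U\ge u^*$ or $V\ge v^*$, because $\tau(U,V)=\tau(u^*,v^*)$. In either case both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $(x_0,t_0)$ with $t_0\le d(x_0)^2$. Let $R=d(x_0)$; if $\Omega=\R^N$, take any $R\ge\sqrt{t_0}$ and let $R\to\infty$ in the estimates. Let $D$ be the cube with centre $x_0$ and side $R/\sqrt N$. By Lemma \ref{rough}, $u\le Ct^{-a}$ and $v\le Ct^{-b}$ in $D\times(0,t_0]$.

\medskip
\noindent\textbf{(i)} For $U,V,\phi,\psi$ as in Lemma \ref{adj}, put $w=\phi\,(u-U)+\psi\,(v-V)$. By \eqref{adjoint} and convexity,
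\begin{equation}\label{key}
Hw=-\phi\big[v^p-V^p-pV^{p-1}(v-V)\big]-\psi\big[u^q-U^q-qU^{q-1}(u-U)\big]\le0 .
\end{equation}
Moreover $w\le\phi u+\psi v\le Ct$ in $D\times(0,t_0]$. Apply Lemma \ref{bar} with $k=1$ and $M=Ct_0^2$, and let $s\to0$. We get
\begin{equation}\label{wsmall}
w(x_0,t_0)\le Ct_0E(x_0,t_0).
\end{equation}
For $(U,V)=(u^*,v^*)$ we can take $(\phi,\psi)=\frac t{aq+bp}(q/u^*,p/v^*)$. This gives the second inequality in \eqref{tau}.

For the first one, let $(u_0,v_0)=(u,v)(x_0,t_0)$ and $\lambda=\tau(u_0,v_0)/t_0$. We may assume that $\lambda\le1$. Choose $(U,V)$ with $(U,V)(t_0)=(\lambda^au_0,\lambda^bv_0)$. By homogeneity $\tau(U,V)=t$ on $(0,t_0]$. By \eqref{adjoint},
\[
w(x_0,t_0)=(\lambda^{-a}-1)(U\phi)(t_0)+(\lambda^{-b}-1)(V\psi)(t_0)\ge t_0\log(1/\lambda).
\]
So \eqref{wsmall} gives $\lambda\ge e^{-CE}$, as claimed.

Since $\tau(u,v)\le\tau(u,0)=(K_1/u)^{1/a}$, we deduce that, for $t\le d^2$,
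\[
u\le K_1t^{-a}+Ct^{-a}E\le K_1t^{-a}+Cd^{-2a}.
\]
For $t>d^2$ we use Lemma \ref{rough}. The function $v$ is treated in the same way, and \eqref{best} follows.

For $T<\infty$, the solution independent of $x$ with final value $(K_1T^{-a},0)$ is positive on $(0,T)$. It satisfies $t^au\to K_1$ as $t\to T$. Taking $T$ small compared with $d(x)^2$ shows that $K_1$ cannot be lowered. The same holds for $K_2$.

If $\Omega=\R^N$, the proof of \eqref{wsmall} gives $w\le0$ in $\R^N\times(0,t_0]$. If also $\lambda=1$, then $w(x_0,t_0)=0$, and $w\equiv0$ by the strong maximum principle. Since $q>1$, \eqref{key} forces $u=U$. Then $w\equiv0$ gives $v=V$.

\medskip
\noindent\textbf{(ii)} Put $\xi=t^au/L_1$, $\eta=t^bv/L_2$ and $w=\xi+\eta-1$. By the choice of $L_1,L_2$,
\[
tHw=a\xi+b\eta-(b+aq-a)\eta^p-a\xi^q .
\]
For $\sigma\in[0,1]$ we have $(1-\sigma)^p\ge1-\sigma$ and $\sigma^q\ge1-q(1-\sigma)$. Hence
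\[
(b+aq-a)(1-\sigma)^p+a\sigma^q\ge a\sigma+b(1-\sigma).
\]
Where $w>0$, take $\sigma=\xi/(1+w)$. Then $\xi\ge\sigma$ and $\eta\ge1-\sigma$, so that
\[
tHw\le\big(a\sigma+b(1-\sigma)\big)w\le bw .
\]
Thus Lemma \ref{bar} applies to $t^{-b}w$ with $k=b$. We use it for the shifted solution $(u,v)(x,t+\ep)$, for which $w<0$ in $D$ at small times. Letting $\ep\to0$ gives $w(x_0,t_0)\le CE(x_0,t_0)$, and we conclude as in (i).

\medskip
\noindent\textbf{(iii)} Write $u=u^*(1+Z_1)$ and $v=v^*(1+Z_2)$. The system becomes $tHZ=\mathcal MZ+\mathcal N(Z)$, where
\[
\mathcal M=\begin{pmatrix}a&-ap\\-bq&b\end{pmatrix},\qquad
\mathcal N(Z)=-\begin{pmatrix}a[(1+Z_2)^p-1-pZ_2]\\ b[(1+Z_1)^q-1-qZ_1]\end{pmatrix}.
\]
The eigenvalues of $\mathcal M$ are $-1$ and $\mu=a(q+1)$. The vector $J=(p,-q)$ satisfies $\mathcal MJ=\mu J$. The form $\Lambda(Z)=qZ_1+pZ_2$ satisfies $\Lambda\mathcal M=-\Lambda$ and $\Lambda(J)=0$. Taylor's formula gives
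\[
\Lambda(\mathcal N(sJ))=c_0s^2+O(|s|^3),\qquad c_0=\frac{p^3q^3}{2(pq-1)}\,(p^{-2}+q^{-2}-2)>0 .
\]
On $\R^N\times(0,2)$ consider the equation
\[
Z=\ep t^\mu e^{-t}\sin x_1\,J+\int_0^t(t/s)^{\mathcal M}e^{(t-s)\Delta}\mathcal N(Z(\cdot,s))\frac{ds}s .
\]
We have $\|(t/s)^{\mathcal M}\|\le C(t/s)^\mu$ for $s\le t$, and $\mathcal N$ is smooth and vanishes to second order at $0$. For small $\ep$, the contraction principle in the norm $\sup t^{-\mu}|Z|$ gives a solution with $|Z|\le C\ep t^\mu$, the integral being $O(\ep^2t^{2\mu})$. It defines a positive solution of \eqref{sys}. Uniformly in $x$,
\[
\Lambda(Z(\cdot,1))=c_0\ep^2\int_0^1s^{2\mu}e^{-2s}e^{(1-s)\Delta}(\sin^2x_1)\,ds+O(\ep^3).
\]
The integral is continuous, periodic and positive. Thus $\Lambda(Z(\cdot,1))>0$ everywhere when $\ep$ is small. On the other hand, $(Z_1-Z_2)(x,1)=\ep e^{-1}(p+q)\sin x_1+O(\ep^2)$ changes sign. At one of its zeros, $Z_1=Z_2>0$.
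\end{proof}

We turn to the case $pq\le1$, in which $p\le1$.

\begin{proof}[Proof of Theorem \ref{sub}]
The sharpness is Proposition \ref{exsub}(i). We prove the estimates in three steps.

\medskip
\noindent\textbf{Step 1: a polynomial bound.} Let $B=B(x_0,\rho)\Subset\Omega$ with $\rho\le1$, and let $\theta\le\rho^2/4$ with $2\theta<T$. On $B\times(0,\theta]$ put
\[
\delta=\min(\rho-|x-x_0|,\sqrt t),\qquad\|z\|_k=\sup\delta^k|z|.
\]
We claim that there is $k_0=k_0(N)$ such that, for $k\ge k_0$ and $0\le z\in C^{2,1}(\overline B\times[0,\theta])$,
\begin{equation}\label{har}
\|z\|_k\le\sup_{B\times[\theta/2,\theta]}z+C(N,k)\,\theta\,\|Hz\|_k .
\end{equation}
Let $t\le\theta/2$, $\delta=\delta(x,t)$ and $P=B(x,\delta/2)\times(t-\delta^2/2,t+\delta^2]$. On $P$ the weight is at least $\delta/2$. Let $x'$ be obtained by moving $x$ towards $x_0$ by $\min(|x-x_0|,\delta/4)$. At $(x',t+\delta^2)$ the weight is at least $5\delta/4$. The caloric function in $P$ with the boundary values of $z$ is nonnegative, and differs from $z$ by at most $2\delta^2\sup_P|Hz|$. Harnack's inequality therefore gives, with $C_0=C_0(N)$,
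\[
z(x,t)\le C_0\Big(z(x',t+\delta^2)+\delta^2\sup_P|Hz|\Big).
\]
Hence $\delta^kz(x,t)\le C_0(4/5)^k\|z\|_k+C_02^k\theta\|Hz\|_k$. This proves \eqref{har} as soon as $C_0(4/5)^k\le1/2$.

Apply \eqref{har} to $u_\ep=u(\cdot,\cdot+\ep)$ with $k=k_0$, and to $v_\ep=v(\cdot,\cdot+\ep)$ with $k=k_0/p$, where $0<\ep<\theta$. Let $L$ be the supremum of $u+v$ on $B\times[\theta/2,2\theta]$. Since $\delta\le1$ and $k_0/p\ge k_0q$,
\[
\|u_\ep\|_{k_0}\le L+C\theta\|v_\ep\|_{k_0/p}^p,\qquad\|v_\ep\|_{k_0/p}\le L+C\theta\|u_\ep\|_{k_0}^q .
\]
As $pq\le1$, we get $\|u_\ep\|_{k_0}\le L+C\theta L^p+C\theta^{1+p}(1+\|u_\ep\|_{k_0})$, with $C=C(N,p)$. Fix $\theta$ small, absorb the last term, and let $\ep\to0$. We find that $u=O(t^{-k_0/2})$ locally uniformly in $\Omega$.

\medskip
\noindent\textbf{Step 2: the mass of $u$.} For $\kappa\ge0$, say that $(P_\kappa)$ holds if $\int_\omega u(\cdot,t)=O(t^{-\kappa})$ for every $\omega\Subset\Omega$. By Step 1, $(P_{k_0/2})$ holds.

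Assume $(P_\kappa)$, and let $\omega\Subset\omega'\Subset\Omega$. Put $\eta=1/(N+2)$ and, for small $t$, $\ell^2=t^{1-\eta}$. Cover $\omega$ by balls $B_i$ of radius $\ell$, such that the balls $3B_i$ lie in $\omega'$ and have bounded overlap. Use Jensen's inequality, then \eqref{back} with $z=v$ and $t'=\ell^2$, and the bound $u^{pq}\le1+u$. This gives
\[
\int_{B_i}v(\cdot,t)^p\le C\ell^N\Big(\ell^{-N}\int_{B_i}v(\cdot,t)\Big)^p\le C\ell^N\Big(\sup_{2B_i}v(\cdot,\ell^2)^p+1+\sup_{2B_i\times[t,\ell^2]}u\Big).
\]
We estimate the first supremum by \eqref{cross} with $\rho^2=\ell^2/2$, and the second by \eqref{mean} with $r=1$ and $\rho^2=t/2$. Summing over $i$,
\begin{align*}
\int_\omega v(\cdot,t)^p&\le C\ell^{-4}\int_{\ell^2/2}^{\ell^2}\int_{\omega'}u+C+C\ell^Nt^{-N/2-1}\int_{t/2}^{\ell^2}\int_{\omega'}u\\
&\le Ct^{-(1-\eta)(1+\kappa)}+Ct^{-1/2-\kappa}\le Ct^{-1-\kappa+\eta}.
\end{align*}
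Inserting this in \eqref{back}, with $z=u$ and with $\rho,t'$ fixed, we obtain $(P_{\kappa'})$ for $\kappa'=(\kappa-\eta/2)_+$. After finitely many steps, $(P_0)$ holds.

\medskip
\noindent\textbf{Step 3: conclusion.} From $(P_0)$ and \eqref{mean}, $u=O(t^{-N/2})$ locally uniformly. Hence $\int_\omega u(\cdot,t)^q=O(t^{-\max(\gamma,0)})$. Then \eqref{back} gives $\int_\omega v(\cdot,t)=O(h(t))$, and \eqref{mean} gives the pointwise bound on $v$.
\end{proof}

\noindent\textbf{Open problems:} 1) For which $p<1$ with $p^{-2}+q^{-2}\le2$ does \eqref{tau} hold? 2) Are the rates of Theorem \ref{sub} optimal for large $q$?

\section{Initial trace}

The dichotomy below follows the scheme of \cite{MV,AV}. Lemma \ref{bar} takes the place of the nonlinear supersolutions used there.

\begin{proof}[Proof of Theorem \ref{trace}]
By Lemma \ref{rough} if $pq>1$, and by Theorem \ref{sub} otherwise, $z=O(t^{-k})$ locally uniformly for some $k>0$. Let $\mathcal R_z$ be the union of the open sets $\mathcal U\subset\Omega$ such that $\liminf_{t\to0}\int_{\mathcal U}z(\cdot,t)<\infty$. The second assertion holds by definition.

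Let $\mathcal U$ be such a set, and let $D'\Subset D\Subset\mathcal U$ be cubes. Integrate \eqref{barrier} over $D'$ and take the lower limit as $s\to0$. For all small $t$,
\[
\int_{D'}z(\cdot,t)\le\liminf_{s\to0}\int_Dz(\cdot,s)+C .
\]
Thus $z(\cdot,t)$ is bounded in $L^1_{loc}(\mathcal R_z)$ as $t\to0$. With $f=-Hz\ge0$, $\theta<T$ and $0\le\zeta\in C_c^\infty(\mathcal R_z)$, we have
\[
\int z(\cdot,t)\zeta=\int z(\cdot,\theta)\zeta-\int_t^\theta\!\!\int z\Delta\zeta+\int_t^\theta\!\!\int f\zeta .
\]
The last term is therefore bounded, that is,
\begin{equation}\label{integ}
f\in L^1(\omega\times(0,\theta))\qquad\forall\omega\Subset\mathcal R_z .
\end{equation}
So $\int z(\cdot,t)\zeta$ has a limit as $t\to0$. The limit defines $\mu_z$, and the convergence extends to $C_c(\mathcal R_z)$ by density.

If $pq\le1$ and $q<1+2/N$, both singular sets are empty by Theorem \ref{sub}. If $pq\le1$ and $q\ge1+2/N$, the solution of Proposition \ref{exsub}(ii) has $0\in\mathcal S_v$. If $pq>1$, the solution $(u^*,v^*)$ has $\mathcal S_u=\mathcal S_v=\Omega$.
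\end{proof}

\section{Removability results}

\begin{proof}[Proof of Theorem \ref{rem}]
The necessity is Proposition \ref{dirac}. Assume now that $a\le N/2$ and that \eqref{zero} holds. Fix $r$ with $B(0,8r)\subset\Omega$, and $\theta<\min(T,r^2)$. By Lemma \ref{rough}, $u\le Ct^{-a}$ in $B(0,6r)\times(0,\theta]$.

For $0<|x|<4r$, apply Lemma \ref{bar} in the cube with centre $x$ and side $|x|/\sqrt N$, and let $s\to0$. By \eqref{zero} the integral term disappears, so that
\begin{equation}\label{gauss}
u(x,t)\le Ct^{-a}e^{-|x|^2/(32Nt)}\qquad\text{in }B(0,4r)\times(0,\theta].
\end{equation}
We claim that $\int_{B(0,r)}u(\cdot,t)\to0$ as $t\to0$. If $a<N/2$, this follows at once from \eqref{gauss}.

If $a=N/2$, then \eqref{gauss} gives $B(0,4r)\subset\mathcal R_u$. Hence $v^p\in L^1(B(0,3r)\times(0,\theta))$ by \eqref{integ}. From \eqref{mean} with $\rho^2=t/2$, uniformly in $B(0,2r)$,
\[
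v^p=o(t^{-N/2-1})=o(t^{-bp}).
\]
Then \eqref{cross} gives $u^q=o(t^{-b-1})$, that is $u=o(t^{-N/2})$, uniformly in $B(0,r)$. The claim follows from \eqref{gauss} by dominated convergence in the variable $x/\sqrt t$.

Thus $u(\cdot,t)\to0$ in $L^1_{loc}(\Omega)$. By Lemmas \ref{rough} and \ref{bar}, $u=O(t^m)$ for every $m$, locally uniformly in $\Omega$. By \eqref{cross} the same is true of $v$. The extensions of $u,v$ by $0$ for $t\le0$ are therefore continuous, and solve the system in $\mathcal D'(\Omega\times(-1,T))$. By interior regularity they are of class $C^{2,1}$.
\end{proof}

\noindent\textbf{Open problem:} The necessity of $\min(a,b)\le N/2$ is proved only for $1<p\le q\le\bar q$. Outside this range, for which exponents with $\min(a,b)>N/2$ does a positive solution with an isolated initial singularity exist?

\end{document}
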